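\documentclass[a4paper,reqno]{amsart}

\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}

\newcommand{\wfs}{{\normalfont\textsc{wfs}}}
\newcommand{\awfs}{{\normalfont\textsc{awfs}}}
\newcommand{\wvp}{{\normalfont\textsc{wvp}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\llp}[1]{{}^{\pitchfork}{#1}}
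\newcommand{\rlp}[1]{{#1}^{\pitchfork}}
\newcommand{\lab}[1]{\langle #1\rangle}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\cosk}{cosk}
\DeclareMathOperator{\inc}{in}
\DeclareMathOperator{\Fam}{Fam}

\begin{document}
\title[Functoriality and algebraicity]{Functoriality and algebraicity\\ of weak factorisation systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  This paper decides, for locally presentable categories, whether a weak
  factorisation system can always be made functorial, and whether a functorial
  one can always be made algebraic. The second question has a negative answer:
  we construct, on a presheaf category, a functorial weak factorisation system
  that has no cofibrant replacement comonad. The first has a positive answer if
  and only if weak Vop\v{e}nka's principle holds. In particular, this large
  cardinal principle is equivalent to the existence of functorial factorisations
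  for all model structures on locally presentable categories.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

There are three results in this paper: a functorial weak factorisation system
need not underlie any \emph{algebraic} weak factorisation system; under
\emph{weak Vop\v{e}nka's principle}, every weak factorisation system on a locally
presentable category is functorial; and, if that principle fails, some weak
factorisation system on a presheaf category is not functorial.

A weak factorisation system (\wfs) $(\Lc,\Rc)$ makes two assertions of existence.
Each morphism has some factorisation $r\cdot\ell$ with $\ell\in\Lc$ and
$r\in\Rc$, and each commutative square
\begin{equation}
  \label{eq:square}
  \vcenter{\xymatrix@R=.6cm{
    \cdot\ar[r]\ar[d]_{\ell}&\cdot\ar[d]^{r}\\
    \cdot\ar@{..>}[ur]\ar[r]&\cdot}}
\end{equation}
with $\ell\in\Lc$ and $r\in\Rc$ has some diagonal. This is all that Quillen asked
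of a model category~\cite{Quillen}. Later treatments, such as~\cite{Hovey}, ask
for the factorisation to be a functor. Grandis and Tholen~\cite{GT} and
Garner~\cite{Garner} ask further that its two halves be a comonad and a monad,
which gives the notion of an algebraic weak factorisation system (\awfs).
Clementino and L\'opez Franco~\cite{CLF} define a lax orthogonal factorisation
system to be an \awfs\ on a 2-category whose comonad and monad are lax
idempotent. For a \wfs, then,
\begin{equation}
  \label{eq:chain}
  \text{lax orthogonal}\ \Longrightarrow\ \text{algebraic}\ \Longrightarrow\
  \text{functorial}.
\end{equation}
The scope of the algebraic theory depends on two questions. Is every functorial
\wfs\ algebraic? Is every \wfs\ functorial? In both, the classes $\Lc$ and $\Rc$
are fixed, and one may change the factorisation at will.

\subsection*{Algebraic weak factorisation systems}
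The known results point towards a positive answer to the first question. On a
locally presentable category, every cofibrantly generated \wfs\ is
algebraic~\cite{Garner}. This is the basis of Riehl's algebraic model
structures~\cite{Riehl}. Rosick\'y~\cite[Rmk.~4.5]{RosAcc} extended the result to
every \wfs\ with an accessible functorial factorisation; see also~\cite{BG}.
Outside this setting, Barthel and Riehl~\cite{BR} construct algebraic
factorisations for Hurewicz-type model structures. The simple 2-monads
of~\cite{CLF} produce further \awfs s, some of which are not cofibrantly
generated~\cite{LF}.

It is known that a \wfs\ on a locally presentable category need not be
cofibrantly generated~\cite{AHRT}, or even accessible~\cite{RosRem}. Neither
failure is in itself an obstruction to algebraicity. Our first theorem gives such
an obstruction.

\begin{thmA}
  On the category of diagrams of sets
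  $X_2\rightrightarrows X_1\rightrightarrows X_0$ there is a functorial \wfs\ that
  has no cofibrant replacement comonad. In particular, it is not the underlying
  \wfs\ of any \awfs.
\end{thmA}

The factorisation is given by an explicit formula, and no set-theoretic
hypothesis is involved. The idea is that all colimits of coalgebras for a
cofibrant replacement comonad are cofibrant. In our example this forces
coalgebra morphisms to behave somewhat like bisimulations, and a single cofree
coalgebra then has to distinguish all the ordinals.

\subsection*{Functorial factorisations}
The answer to the second question depends on set theory. \emph{Weak Vop\v{e}nka's
principle} (\wvp), introduced by Ad\'amek, Rosick\'y and Trnkov\'a~\cite{ART},
says that the opposite of the ordered class of ordinals does not embed fully into
the category of graphs.

\begin{thmB}
  The following are equivalent.
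  \begin{enumerate}
  \item\label{B1} Weak Vop\v{e}nka's principle.
  \item\label{B2} Every \wfs\ on a locally presentable category is functorial.
  \item\label{B3} Every model structure on a locally presentable category admits
    functorial factorisations.
  \item\label{B4} Every \wfs\ on the category of presheaves on a finite category
    has a cofibrant replacement functor.
  \end{enumerate}
\end{thmB}

No generation or accessibility hypothesis is placed on the classes of morphisms.
The principle \wvp\ fails if there are no measurable cardinals~\cite{ART}, and it
is consistent relative to a Woodin cardinal~\cite{Wilson}. Granting the
consistency of such a cardinal, statements \eqref{B2}--\eqref{B4} are therefore
independent of the usual axioms.

The closest earlier results concern the \emph{existence} of reflections and
localisations. The principle \wvp\ is equivalent to the reflectivity of all
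limit-closed full subcategories of locally presentable categories~\cite{ART}, and
Casacuberta and Guti\'errez~\cite{CG} proved homotopical analogues of this
equivalence. Cox and Rosick\'y~\cite{CR} studied fibrantly generated \wfs s under
the full Vop\v{e}nka principle. In Theorem~B the factorisations are already known
to exist, and the issue is to choose them coherently over a large category. As
far as we know, neither of our two questions had been decided for locally
presentable categories.

\subsection*{Description of sections}
Section~\ref{sec:background} fixes terminology and states the result of Wilson on
which we rely. Section~\ref{sec:not-algebraic} proves Theorem~A, and the later
sections do not depend on it.

Section~\ref{sec:towers} shows that, under \wvp, the dual small object argument
can be stopped. This is a tool for Section~\ref{sec:functorial}, where we build a
functorial factorisation by extending it along a chain of small subcategories.

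Section~\ref{sec:not-functorial} constructs, from a failure of \wvp, a \wfs\ and
an involution that lifts to no automorphism of any cofibrant replacement. This
completes the proof of Theorem~B. Section~\ref{sec:further} lists two open
questions.

\section{Background on weak factorisation systems}
\label{sec:background}

We work in G\"odel--Bernays set theory with global choice. The facts that we use
about locally presentable categories are in~\cite[Ch.~1]{AR}. Such a category is
complete, cocomplete, well-powered and co-well-powered, and has (strong epi,
mono) factorisations. It admits a fully faithful limit-preserving functor into a
presheaf category. Its categories of small diagrams are again locally
presentable.

\subsection{Lifting properties}
Write $\ell\pitchfork r$ if every commutative square~\eqref{eq:square} has a
diagonal. For a class of morphisms $\J$, let $\rlp\J$ be the class of those $r$
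with $\ell\pitchfork r$ for all $\ell\in\J$, and define $\llp\J$ dually. The class
$\llp\J$ is closed under retracts, pushouts and transfinite composites. Dually,
$\rlp\J$ is closed under retracts, products, pullbacks and limits of continuous
towers.

A \wfs\ is a pair $(\Lc,\Rc)$ with $\Lc=\llp\Rc$ and $\Rc=\rlp\Lc$ such that every
morphism is of the form $r\cdot\ell$ with $\ell\in\Lc$ and $r\in\Rc$. An object
$X$ is \emph{cofibrant} if $0\to X$ lies in $\Lc$. A \emph{cofibrant replacement}
of $B$ is a morphism $X\to B$ in $\Rc$ with cofibrant domain. If $B$ is itself
cofibrant, then each of its cofibrant replacements has a section.

\begin{rmk}
  \label{rmk:model}
  A \wfs\ $(\Lc,\Rc)$ on a complete and cocomplete category gives a model
  structure with cofibrations $\Lc$, fibrations $\Rc$, and all morphisms as weak
  equivalences.
\end{rmk}

\subsection{Functorial and algebraic WFSs}
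A \emph{functorial factorisation} on $\C$ is a functor $K\colon\C^\two\to\C$
together with factorisations
\[
  f=\bigl(A\xrightarrow{Lf}Kf\xrightarrow{Rf}B\bigr)
\]
that are natural in $f\in\C^\two$. A \wfs\ $(\Lc,\Rc)$ is \emph{functorial} if
there is a functorial factorisation with $Lf\in\Lc$ and $Rf\in\Rc$ for all $f$.

An \awfs\ is a functorial factorisation together with a comonad structure on $L$
with counit $(1,Rf)\colon Lf\to f$, and a monad structure on $R$ with unit
$(Lf,1)\colon f\to Rf$. These are subject to a distributive law, which we shall
not need. The \emph{underlying} \wfs\ of an \awfs\ consists of the retracts of the
morphisms $Lf$ and the retracts of the morphisms $Rf$; see~\cite{GT,Garner,CLF}.
We call a \wfs\ \emph{algebraic} if it underlies some \awfs.

\begin{df}
  A \emph{cofibrant replacement functor} for a \wfs\ on $\C$ is an endofunctor $Q$
  of $\C$ with a natural transformation $\varepsilon\colon Q\Rightarrow 1$ whose
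  components are cofibrant replacements. A \emph{cofibrant replacement comonad} is
  a comonad $(Q,\varepsilon,\Delta)$ such that $(Q,\varepsilon)$ is a cofibrant
  replacement functor.
\end{df}

\begin{lemma}
  \label{l:comonad}
  On a category with an initial object, every functorial \wfs\ has a cofibrant
  replacement functor, and every algebraic \wfs\ has a cofibrant replacement
  comonad.
\end{lemma}
\begin{proof}
  The full subcategory of $\C^\two$ on the morphisms $0\to B$ is isomorphic to
  $\C$, and $L$ maps it into itself. So $L$, together with its comonad structure
  if it has one, restricts to $\C$. The restriction is $QB=K(0\to B)$, with
  $\varepsilon_B=R(0\to B)$.
\end{proof}

\subsection{Weak Vop\v{e}nka's principle}
If \wvp\ fails, there are graphs $G_\delta$, indexed by all the ordinals, such that
\begin{equation}
  \label{eq:graphs}
  \text{there is a morphism }G_\delta\to G_{\delta'}
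  \quad\Longleftrightarrow\quad\delta\geq\delta'.
\end{equation}
Here a graph is a set with a binary relation. These form a full subcategory of
the category $\mathbf{Gph}$ of directed multigraphs, and from now on \emph{graph}
means an object of $\mathbf{Gph}$.

When \wvp\ holds, we use it in the following form. As usual, $V_\beta$ is the set
of sets of rank less than $\beta$, and $j(C)=\bigcup_\alpha j(C\cap V_\alpha)$ for
a class $C$.

\begin{thm}[Wilson~\cite{Wilson}]
  \label{thm:wilson}
  The principle \wvp\ holds if and only if for every class $C$ there is a cardinal
  $\kappa$ with the following property. For each ordinal $\beta$ there is an
  elementary embedding $j\colon V\to M$ into a transitive class, with critical
  point $\kappa$, such that
  \[
    j(\kappa)>\beta,\qquad V_\beta\subseteq M,\qquad
    j(C)\cap V_\beta=C\cap V_\beta.
  \]
\end{thm}

Such a cardinal is called \emph{$C$-strong}. The condition $j(\kappa)>\beta$ is
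omitted from the definition in~\cite{Wilson}, where it is noted that adding it
does not change the notion. Recall that an embedding with critical point $\kappa$
fixes every element of $V_\kappa$.

\section{A functorial WFS that is not algebraic}
\label{sec:not-algebraic}

In this section we prove Theorem~A. We first construct the \wfs, and then show
that it has no cofibrant replacement comonad.

\subsection{Linked graphs}
\begin{df}
  A \emph{linked graph} $X$ is a diagram of sets
  $X_2\rightrightarrows X_1\rightrightarrows X_0$, subject to no equations. The
  elements of $X_0$, $X_1$ and $X_2$ are its \emph{vertices}, \emph{edges} and
  \emph{links}. In both parallel pairs the functions are called source and target,
  and are written $s$ and $t$. A set $C$ of edges is \emph{linked} if for all
  $e,e'\in C$ there is a link from $e$ to $e'$. We write $\inc(y)$ for the set of
  edges with target $y$.
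\end{df}

Given an inclusion $U\subseteq U'$, we call the elements of $U$ \emph{old} and the
remaining elements of $U'$ \emph{new}. Let $\mathcal S$ be the class of inclusions
of linked graphs such that
\begin{itemize}
\item every new edge has a new target, and
\item $\inc(y)$ is linked for every new vertex $y$.
\end{itemize}
Put $\Rc=\rlp{\mathcal S}$ and $\Lc=\llp\Rc$.

For a morphism $f\colon A\to B$ we define $Kf\supseteq A$, and an extension
$Rf\colon Kf\to B$ of $f$, by adding the following elements in turn.
\begin{enumerate}
\item A vertex $(b,C)$ over $b$, for each $b\in B_0$ and each linked set
  $C\subseteq\inc(b)$.
\item An edge $(x,e,y)$ from $x$ to $y$ over $e$, for each new vertex $y=(b,C)$,
  each $e\in C$, and each vertex $x$ of $Kf$, old or new, over $s(e)$.
\item A link $(a,\tau,a')$ from $a$ to $a'$ over $\tau$, for each $\tau\in B_2$ and
  all edges $a$, $a'$ of $Kf$, old or new, over $s(\tau)$ and $t(\tau)$
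  respectively.
\end{enumerate}
Let $Lf$ be the inclusion $A\subseteq Kf$.

\begin{prop}
  \label{prop:linked}
  The pair $(\Lc,\Rc)$ is a functorial \wfs. A linked graph is cofibrant if and
  only if $\inc(y)$ is linked for each of its vertices $y$.
\end{prop}
\begin{proof}
  Given a morphism $(h,k)\colon f\to g$ of the arrow category, define $w=K(h,k)$ to
  be $h$ on $A$, and on new elements by
  \[
    (b,C)\mapsto(kb,k[C]),\qquad (x,e,y)\mapsto(wx,ke,wy),\qquad
    (a,\tau,a')\mapsto(wa,k\tau,wa').
  \]
  This is well defined because the image of a linked set is linked. It makes
  $f=Rf\cdot Lf$ a functorial factorisation.

  The new edges of $Kf$ have new targets. Any two edges with target $(b,C)$ lie
  over edges in the linked set $C$, so the third step adds a link between them.
  Hence $Lf\in\mathcal S\subseteq\Lc$.

  To see that $Rf\in\Rc$, take $U\subseteq U'$ in $\mathcal S$ and a commutative
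  square given by $u\colon U\to Kf$ and $v\colon U'\to B$. Extend $u$ to
  $d\colon U'\to Kf$ by the following formulas for new vertices $y$, new edges $e$
  and new links $\tau$, in this order:
  \[
    d(y)=\bigl(vy,\,v[\inc(y)]\bigr),\quad
    d(e)=\bigl(d(se),\,ve,\,d(te)\bigr),\quad
    d(\tau)=\bigl(d(s\tau),\,v\tau,\,d(t\tau)\bigr).
  \]
  The first is a vertex of $Kf$ because $\inc(y)$ is linked. The second is an edge
  of $Kf$ because $te$ is new and $ve\in v[\inc(te)]$. The third is a link of $Kf$
  by construction. So $d$ is a diagonal for the square, and $(\Lc,\Rc)$ is a
  functorial \wfs.

  If all the sets $\inc(y)$ of $X$ are linked, then $0\to X$ lies in $\mathcal S$.
  Conversely, a cofibrant $X$ is a retract of $K(0\to X)$. Two edges of $X$ with
  the same target are therefore joined by a link in $K(0\to X)$, and the
  retraction carries this link to $X$.
\end{proof}

\subsection{The obstruction to a comonad}
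The next lemma is where the closure of coalgebras under colimits is used.

\begin{lemma}
  \label{l:closed}
  Let $Q$ be a comonad on the category of linked graphs whose values are
  cofibrant, and let $g\colon N\to Z$ be a morphism of $Q$-coalgebras. If a vertex
  $z$ lies in the image of $g$, then so does every edge with target $z$.
\end{lemma}
\begin{proof}
  The forgetful functor from coalgebras creates colimits, so the cokernel pair
  $W=Z+_NZ$ carries a coalgebra structure. Thus $W$ is a retract of $QW$, and is
  cofibrant. As a linked graph, $W$ is the union of two copies of $Z$ whose
  intersection is the image of $g$.

  Let $e$ have target $z$, and let $e'$ and $e''$ be its two copies in $W$. They
  have the same target, so by Proposition~\ref{prop:linked} there is a link from
  $e'$ to $e''$. This link belongs to one of the two copies of $Z$, and that copy
  contains both $e'$ and $e''$. One of the two edges therefore lies in the
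  intersection of the copies, which means that $e$ is in the image of $g$.
\end{proof}

The remaining argument adapts the familiar proof that distinct ordinals are not
bisimilar.

\begin{thm}
  \label{thm:no-comonad}
  The \wfs\ $(\Lc,\Rc)$ has no cofibrant replacement comonad.
\end{thm}
\begin{proof}
  Suppose that $(Q,\varepsilon,\Delta)$ is one. For an ordinal $\alpha$, let
  $P_\alpha$ be the linked graph whose vertices are the ordinals less than
  $\alpha$, with one edge $e_{\beta\gamma}$ from $\beta$ to $\gamma$ whenever
  $\beta<\gamma<\alpha$, and one link for each ordered pair of edges. Each
  inclusion $P_\alpha\subseteq P_{\alpha+1}$ lies in $\mathcal S$, and at a limit
  ordinal $P_\alpha$ is the union of its predecessors.

  Let $\Omega$ have one vertex, two edges $0$ and $1$, and one link for each
  ordered pair of edges. A morphism $X\to\Omega$ is just a function
  $X_1\to\{0,1\}$. Fix a cardinal $\theta$ greater than the number of vertices of
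  $Q\Omega$.

  We choose sections $\sigma_\alpha\colon P_\alpha\to QP_\alpha$ of the counit, for
  $\alpha\leq\theta$, such that
  \begin{equation}
    \label{eq:compatible}
    \sigma_{\alpha'}\cdot i=Qi\cdot\sigma_\alpha
    \qquad\text{for each inclusion }i\colon P_\alpha\to P_{\alpha'}.
  \end{equation}
  This is done by recursion, starting from the empty $P_0$. At a successor,
  $\sigma_{\alpha+1}$ is a diagonal in the square below, which exists because
  $\varepsilon\in\Rc$.
  \[
    \xymatrix@R=.7cm@C=1.6cm{
      P_\alpha\ar[r]^-{Qi\cdot\sigma_\alpha}\ar[d]_i&
      QP_{\alpha+1}\ar[d]^\varepsilon\\
      P_{\alpha+1}\ar@{=}[r]\ar@{..>}[ur]&P_{\alpha+1}}
  \]
  At a limit, $\sigma_\alpha$ is determined by~\eqref{eq:compatible}.

  Let $c\colon QP_\theta\to\Omega$ send the edges in the image of $\sigma_\theta$
  to $1$ and all other edges to $0$. Then
  $g=Qc\cdot\Delta\colon QP_\theta\to Q\Omega$ is a morphism of coalgebras with
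  $\varepsilon\cdot g=c$. Put $z_\beta=g\sigma_\theta(\beta)$ for $\beta<\theta$. By
  the choice of $\theta$, these vertices are not all distinct. Let $\gamma$ be the
  least ordinal such that $z_\gamma=z_\beta$ for some $\beta<\gamma$. The edge
  $a=g\sigma_\theta(e_{\beta\gamma})$ is a loop at $z_\beta$, and
  $\varepsilon(a)=c\sigma_\theta(e_{\beta\gamma})=1$.

  Now let $i\colon P_\gamma\to P_\theta$ be the inclusion. The image of the
  coalgebra morphism $g\cdot Qi$ contains $z_\beta$, by~\eqref{eq:compatible}.
  Lemma~\ref{l:closed} gives an edge $e$ of $QP_\gamma$ with $g(Qi(e))=a$. Then
  $c(Qi(e))=\varepsilon(a)=1$, so
  \[
    Qi(e)=\sigma_\theta(e_{\zeta\eta})\qquad\text{for some }\zeta<\eta<\theta.
  \]
  Applying the counit gives $e_{\zeta\eta}=i(\varepsilon(e))$, and hence
  $\eta<\gamma$. But $a=g\sigma_\theta(e_{\zeta\eta})$ is a loop, so
  $z_\zeta=z_\eta$. This contradicts the minimality of $\gamma$.
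\end{proof}

Theorem~A follows from Proposition~\ref{prop:linked},
Theorem~\ref{thm:no-comonad} and Lemma~\ref{l:comonad}. With
Remark~\ref{rmk:model}, it has the following consequence.

\begin{cor}
  There is a model structure on a presheaf category that has functorial
  factorisations but underlies no algebraic model structure in the sense
  of~\cite{Riehl}.
\end{cor}

\section{Towers under weak Vop\v{e}nka's principle}
\label{sec:towers}

This section contains our only use of large cardinals. The method, which is to
apply an elementary embedding and then project back down, comes from Wilson's
proof that $C$-strong cardinals yield \wvp~\cite{Wilson}. See~\cite{BW} for the
related reflection of products.

A \emph{tower} consists of objects $Z_\delta$, indexed by an ordinal or by all the
ordinals, with compatible projections $Z_{\delta'}\to Z_\delta$ for
$\delta\leq\delta'$. It is \emph{continuous} if
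$Z_\lambda=\lim_{\delta<\lambda}Z_\delta$ for each limit index $\lambda$.

\begin{lemma}
  \label{l:split}
  Assume \wvp. Let $A$ be an object of a locally presentable category $\C$, and
  let $(Z_\delta)$ be a continuous tower in $A/\C$ indexed by all the ordinals.
  There is a $\kappa$ such that, for all $\lambda\geq\kappa$, the projection
  $Z_\lambda\to Z_\kappa$ has a section in $A/\C$.
\end{lemma}
\begin{proof}
  Using a fully faithful limit-preserving embedding, we may assume that $\C$ is
  the category of presheaves on a small category $\mathcal I$. Let $F(\delta)$ be
  the tuple consisting of $\mathcal I$, $A$ and the part of the tower with indices
  at most $\delta$, including the morphisms from $A$. Regard the function $F$ as a
  class of pairs, and let $\kappa$ be $F$-strong, as given by
  Theorem~\ref{thm:wilson}.

  For each ordinal $\lambda$, choosing $\beta$ with
  $(\lambda,F(\lambda))\in V_\beta$ gives an embedding $j$ with critical point
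  $\kappa$ such that
  \begin{equation}
    \label{eq:j}
    j(F)(\lambda)=F(\lambda),\qquad \lambda<j(\kappa),\qquad
    \operatorname{rank}F(\lambda)<j(\kappa).
  \end{equation}
  If $\lambda<\kappa$, then $j(F(\lambda))=j(F)(\lambda)$ has rank less than
  $j(\kappa)$, so $F(\lambda)\in V_\kappa$ by elementarity. It follows that every
  embedding with critical point $\kappa$ fixes $\mathcal I$, $A$ and the
  $Z_\delta$ with $\delta<\kappa$, and fixes all their elements.

  Now let $\lambda\geq\kappa$ and take $j$ as in~\eqref{eq:j}. Let $T$ be the part
  of the tower with indices less than $\kappa$. Then $j(T)$ is a tower of
  presheaves on $\mathcal I$ under $A$, of length $j(\kappa)$. Its part with
  indices at most $\lambda$ is described by $j(F)(\lambda)=F(\lambda)$, and so
  agrees with the given tower.

  An element $z\in Z_\kappa(c)$ gives a compatible family
  $\bar z=(z_\delta)_{\delta<\kappa}$ of elements of $T$. Its image $j(\bar z)$ is a
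  compatible family of elements of $j(T)$, and we put
  \[
    \sigma(z)=j(\bar z)_\lambda\in Z_\lambda(c).
  \]
  Since $j$ is elementary and fixes the morphisms of $\mathcal I$, this defines a
  morphism of presheaves $\sigma\colon Z_\kappa\to Z_\lambda$. For $\delta<\kappa$,
  the projection of $\sigma(z)$ to $Z_\delta$ is
  $j(\bar z)_\delta=j(z_\delta)=z_\delta$. By continuity at $\kappa$, its
  projection to $Z_\kappa$ is $z$.

  Finally, suppose that $z$ is the image of $a\in A(c)$. Then $\bar z$ is the
  family of images of $a$ in $T$, so $j(\bar z)$ is the family of images of
  $j(a)=a$ in $j(T)$. Thus $\sigma(z)$ is the image of $a$ in $Z_\lambda$, and
  $\sigma$ is a morphism under $A$.
\end{proof}

Given a class $\J$, call a morphism \emph{$\J$-cocellular} if it is the projection
$Z_\kappa\to Z_0$ of a continuous tower in which each
$Z_{\delta+1}\to Z_\delta$ is a pullback of a product of members of $\J$.

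\begin{prop}
  \label{prop:cocell}
  Assume \wvp, and let $\J$ be a class of morphisms in a locally presentable
  category. Every morphism $f\colon A\to B$ factors as $r\cdot\ell$, where
  $\ell\in\llp\J$ and $r$ is $\J$-cocellular.
\end{prop}
\begin{proof}
  We run the dual of Quillen's small object argument through all the ordinals,
  obtaining a continuous tower of morphisms $a_\delta\colon A\to Z_\delta$. Start
  with $a_0=f$, and take limits at limit stages. Given $a_\delta$, consider the set
  of all commutative squares $(u,v)\colon a_\delta\to p$ with
  $p\in\J\cap V_\delta$. Let $Z_{\delta+1}\to Z_\delta$ be the pullback of the
  product of the morphisms $p$, one for each square, along the morphism with
  components $v$. Let $a_{\delta+1}$ be induced by $a_\delta$ and the morphisms $u$.
  Each of the squares acquires a diagonal when it is composed with the projection
  $a_{\delta+1}\to a_\delta$.

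  Take $\kappa$ as in Lemma~\ref{l:split}. It suffices to show that
  $a_\kappa\in\llp\J$. Given a square $a_\kappa\to p$ with $p\in\J$, choose
  $\lambda\geq\kappa$ with $p\in V_\lambda$. The composite square
  $a_{\lambda+1}\to a_\lambda\to a_\kappa\to p$ has a diagonal $d$. If $\sigma$ is a
  section of $Z_{\lambda+1}\to Z_\kappa$ under $A$, then $d\cdot\sigma$ is a
  diagonal for the given square.
\end{proof}

\section{Construction of functorial factorisations}
\label{sec:functorial}

In this section $(\Lc,\Rc)$ is a \wfs\ on a locally presentable category $\C$.
Proposition~\ref{prop:cocell}, applied in a category of diagrams, gives a natural
factorisation over any small subcategory of $\C^\two$. That is not enough, since
enlarging the subcategory would change the values already chosen. We shall show
how to extend a factorisation without changing them.

The pattern of the proof is that of the induction over a Reedy category;
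see~\cite[\S 5.2]{Hovey} and~\cite{BM}. The difference is that here each stage
adds objects with many non-invertible endomorphisms, which have to be handled all
at once.

\subsection{A filtration of the arrow category}
Let $\A$ be a skeleton of $\C^\two$, let $X,Y\colon\A\to\C$ be the domain and
codomain functors, and let $X\to Y$ be the evident natural transformation. It
suffices to factor this transformation as $X\to E\to Y$, with components in $\Lc$
and in $\Rc$ respectively.

For an ordinal $\alpha$, let $\A_\alpha$ be the smallest full subcategory of $\A$
that contains the objects of rank less than $\alpha$ and is closed under
subobjects and strong quotients. It is small, because $\A$ is well-powered and
co-well-powered. These subcategories form a chain with $\A_0=\emptyset$ and union
$\A$, and at a limit ordinal $\A_\alpha$ is the union of its predecessors.

Let $H_\alpha(a,b)\subseteq\A(a,b)$ consist of the morphisms that factor through
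an object of $\A_\alpha$. This defines a subfunctor of the hom functor. A morphism
belongs to $H_\alpha$ precisely when its image lies in $\A_\alpha$, because the
image of a composite $a\to c\to b$ is a subobject of a strong quotient of $c$.

\begin{lemma}
  \label{l:coend}
  For $\gamma\leq\alpha$ and $a,b\in\A$, composition induces a bijection
  \[
    \int^{c\in\A_\alpha}H_\gamma(c,b)\times\A(a,c)\ \cong\ H_\gamma(a,b).
  \]
\end{lemma}
\begin{proof}
  Surjectivity is clear. For injectivity, take $u\colon a\to c$ and
  $w\in H_\gamma(c,b)$. Form the (strong epi, mono) factorisations $w=m\cdot e$ and
  $e\cdot u=m'\cdot e'$. Both middle objects lie in $\A_\gamma$, so in the coend
  \[
    [w,u]=[m,e\cdot u]=[m\cdot m',e'].
  \]
  The last pair is the (strong epi, mono) factorisation of $w\cdot u$, and is
  therefore determined by $w\cdot u$ up to isomorphism.
\end{proof}

Let $F$ be a functor with values in $\C$, defined at least on $\A_\alpha$. We
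write $\sk_\alpha F$ and $\cosk_\alpha F$ for the left and right Kan extensions to
$\A$ of its restriction to $\A_\alpha$:
\[
  \sk_\alpha F(b)=\int^{c\in\A_\alpha}\A(c,b)\cdot Fc,\qquad
  \cosk_\alpha F(a)=\int_{c\in\A_\alpha}Fc^{\,\A(a,c)}.
\]
Both agree with $F$ on $\A_\alpha$. We have
$\sk_{\alpha+1}\sk_\alpha F\cong\sk_\alpha F$, and for a limit ordinal $\alpha$ the
functor $\sk_\alpha F$ is the colimit of the $\sk_\gamma F$ with $\gamma<\alpha$.
The dual statements hold for $\cosk$.

\begin{df}
  An \emph{$\alpha$-factorisation} is a functor $E\colon\A_\alpha\to\C$ with a
  factorisation $X\to E\to Y$ of the restriction of $X\to Y$ to $\A_\alpha$. We
  associate to it two functors $\A\to\C$, namely
  \[
    X_E=X+_{\sk_\alpha X}\sk_\alpha E,\qquad
    Y_E=Y\times_{\cosk_\alpha Y}\cosk_\alpha E.
  \]
\end{df}

Both $X_E$ and $Y_E$ restrict to $E$ on $\A_\alpha$. A transformation $X_E\to F$
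under $X$ amounts to a transformation $E\to F$ under $X$ on $\A_\alpha$, and
dually for $Y_E$. Hence $X\to Y$ factors canonically as
$X\to X_E\to Y_E\to Y$, and the middle transformation restricts to the identity of
$E$ on $\A_\alpha$.

\subsection{The extension lemma}
For a morphism $p\colon P\to P'$ of $\C$ and an inclusion of sets
$i\colon S'\subseteq S$, we write
\[
  p^i\colon P^S\longrightarrow P'^{\,S}\times_{P'^{\,S'}}P^{S'}
\]
for the comparison morphism. It is the product of $p^{S\setminus S'}$ with the
identity of $P^{S'}$. So $p^i\in\Rc$ if $p\in\Rc$, and $p^i$ is invertible if
$S'=S$.

\begin{lemma}
  \label{l:extension}
  Assume \wvp. Every $\alpha$-factorisation $E$ extends to an
  $(\alpha+1)$-factorisation $E'$ such that, at every object of $\A$, the
  transformation $X_E\to X_{E'}$ has its component in $\Lc$ and the transformation
  $Y_{E'}\to Y_E$ has its component in $\Rc$.
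\end{lemma}
\begin{proof}
  Put $\D=\A_{\alpha+1}$. Each $b\in\A$ gives an inclusion of presheaves on $\D$,
  \[
    i_b\colon\quad W'_b=H_\alpha(-,b)\ \subseteq\ W_b=\A(-,b)=H_{\alpha+1}(-,b).
  \]
  For $p\in\Rc$, the morphisms $p^{i_b(c)}$, for $c\in\D$, are the components of a
  morphism $p^{i_b}$ of the locally presentable category $[\D,\C]$. Let $\J$ be the
  class of all the $p^{i_b}$, with $p\in\Rc$ and $b\in\A$. By
  Proposition~\ref{prop:cocell}, the restriction of $X_E\to Y_E$ to $\D$ factors as
  \[
    X_E\xrightarrow{\ \ell\ }E'\xrightarrow{\ r\ }Y_E
  \]
  with $\ell\in\llp\J$ and $r$ a $\J$-cocellular morphism.

  If $c\in\A_\alpha$, then $W'_b(c)=W_b(c)$, so every member of $\J$ is invertible
  at $c$. Hence $r$ is invertible at $c$, and so is $\ell$. After replacing $E'$ by
  an isomorphic functor, we obtain an $(\alpha+1)$-factorisation
  $X\to X_E\to E'\to Y_E\to Y$ that extends $E$.

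  We claim that the components of $\cosk_{\alpha+1}r$ lie in $\Rc$. Fix $a\in\A$.
  The functor $F\mapsto\cosk_{\alpha+1}F(a)$ preserves limits. For a presheaf $W$
  on $\D$ and an object $P$ of $\C$, it sends the functor $P^W$ to the power of $P$
  by the set $\int^{c\in\D}W(c)\times\A(a,c)$. By Lemma~\ref{l:coend}, it therefore
  sends $p^{i_b}$ to $p^i$, where $i$ is the inclusion
  \[
    H_\alpha(a,b)\subseteq H_{\alpha+1}(a,b).
  \]
  So it sends $\J$ into $\Rc$. It then sends every $\J$-cocellular morphism into
  $\Rc$, which proves the claim.

  We claim next that the components of $\sk_{\alpha+1}\ell$ lie in $\Lc$. Fix
  $b\in\A$. The weighted colimit functor $W*(-)\colon[\D,\C]\to\C$ is left adjoint
  to $P\mapsto P^W$. By transposition, $\ell\pitchfork p^{i_b}$ says that
  \begin{equation}
    \label{eq:corner}
    (W_b*X_E)+_{W'_b*X_E}(W'_b*E')\longrightarrow W_b*E'
  \end{equation}
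  has the left lifting property with respect to $p$. This holds for all
  $p\in\Rc$, so \eqref{eq:corner} lies in $\Lc$. Lemma~\ref{l:coend}, with
  $\gamma=\alpha$, gives
  $W'_b\cong\int^{c\in\A_\alpha}\A(c,b)\times\D(-,c)$, and so
  $W'_b*F\cong\sk_\alpha F(b)$ naturally in $F$. Since $\ell$ is invertible on
  $\A_\alpha$, the morphism $W'_b*\ell$ is invertible. Thus \eqref{eq:corner} is
  isomorphic to $W_b*\ell$, which is the component of $\sk_{\alpha+1}\ell$ at $b$.

  Finally, $\sk_{\alpha+1}$ preserves pushouts, so
  $\sk_{\alpha+1}X_E\cong\sk_{\alpha+1}X+_{\sk_\alpha X}\sk_\alpha E$. It follows
  that the left hand square below is a pushout.
  \[
    \xymatrix@R=.7cm@C=1.5cm{
      \sk_{\alpha+1}X\ar[r]\ar[d]&
      \sk_{\alpha+1}X_E\ar[r]^-{\sk_{\alpha+1}\ell}\ar[d]&
      \sk_{\alpha+1}E'\ar[d]\\
      X\ar[r]&X_E\ar[r]&X_{E'}}
  \]
  The rectangle is a pushout by definition, and hence so is the right hand square.
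  This shows that $X_E\to X_{E'}$ has components in $\Lc$. Dually,
  $Y_{E'}\to Y_E$ is a pullback of $\cosk_{\alpha+1}r$, and has components in
  $\Rc$.
\end{proof}

\begin{thm}
  \label{thm:functorial}
  If \wvp\ holds, every \wfs\ on a locally presentable category is functorial.
\end{thm}
\begin{proof}
  We choose $\alpha$-factorisations $E_\alpha$ by recursion. The functor $E_0$ is
  empty, $E_{\alpha+1}$ is an extension of $E_\alpha$ as in
  Lemma~\ref{l:extension}, and at limit ordinals we take unions. The union of all
  the $E_\alpha$ is a functor $E\colon\A\to\C$ with a factorisation
  $X\to E\to Y$.

  We have $X_{E_0}=X$ and $Y_{E_0}=Y$. For a limit ordinal $\alpha$, the
  corresponding properties of $\sk$ and $\cosk$ give
  \[
    X_{E_\alpha}\cong\operatorname{colim}_{\gamma<\alpha}X_{E_\gamma},\qquad
    Y_{E_\alpha}\cong\lim\nolimits_{\gamma<\alpha}Y_{E_\gamma}.
  \]
  Given $a\in\A$, choose $\alpha$ with $a\in\A_\alpha$. Then
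  $Xa\to Ea=X_{E_\alpha}a$ is a transfinite composite of morphisms in $\Lc$, so it
  lies in $\Lc$. Dually, $Ea=Y_{E_\alpha}a\to Ya$ lies in $\Rc$.
\end{proof}

\section{A WFS that is not functorial}
\label{sec:not-functorial}

Throughout this section we assume that \wvp\ fails, and fix graphs $G_\delta$ as
in~\eqref{eq:graphs}. We shall generate a \wfs\ by a proper class of cells. The
graphs $G_\delta$ allow all sufficiently large cells to be folded onto a single
one, and this makes the small object argument stop. The cells will be too rigid
for the result to have any symmetry of the required kind.

\subsection{Labelled graphs}
For a category $\mathcal N$, let $\Fam(\mathcal N)$ be the category of set-indexed
families of its objects. A morphism $(N_i)_{i\in I}\to(N'_i)_{i\in I'}$ is a
function $\varphi\colon I\to I'$ with morphisms $N_i\to N'_{\varphi(i)}$. If
$\mathcal N$ is the category of presheaves on $\mathcal I$, then $\Fam(\mathcal N)$
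is equivalent to the category of presheaves on $\mathcal I$ with a new initial
object adjoined.

Put $\mathcal M=\Fam(\mathbf{Gph}\times\mathbf{Gph})$. For objects of $\mathcal M$,
write $M\preceq M'$ if there is a morphism $M\to M'$, and $M\approx M'$ if there
are morphisms in both directions. Let $1$ be the terminal graph, and let $O_\xi$
be the graph of the strict order on the ordinal $\xi$. For ordinals $\delta$ and
$\xi$, let $N(\delta,\xi)\in\mathcal M$ be the family with the two members
$(G_{\delta+1},1)$ and $(G_\delta,O_\xi)$.

\begin{lemma}
  \label{l:labels}
  We have $N(\delta,\xi)\preceq N(\delta',\xi')$ if and only if either
  $\delta>\delta'$, or $\delta=\delta'$ and $\xi\leq\xi'$.
\end{lemma}
\begin{proof}
  If $\delta>\delta'$, both members of $N(\delta,\xi)$ map to $(G_{\delta'+1},1)$.
  If $\delta=\delta'$ and $\xi\leq\xi'$, use the inclusion
  $O_\xi\subseteq O_{\xi'}$. Conversely, a morphism sends $(G_\delta,O_\xi)$ to one
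  of the two members of $N(\delta',\xi')$. In the first case $\delta>\delta'$. In
  the second, $\delta\geq\delta'$ and $\xi\leq\xi'$.
\end{proof}

\begin{df}
  A \emph{labelled graph} is a graph with an object $\lab x$ of $\mathcal M$ for
  each vertex $x$. A morphism of labelled graphs is a graph morphism $f$ together
  with morphisms $\lab x\to\lab{fx}$. The \emph{level} of a vertex $x$ is the least
  ordinal $\delta$ with $N(\delta,0)\preceq\lab x$, or $\infty$ if there is none.
\end{df}

A labelled graph is an object of $\Fam(\mathcal M)$ together with a set of edges
and two functions from it to the index set. So labelled graphs form, up to
equivalence, the category of presheaves on a finite category. Morphisms do not
increase levels, and Lemma~\ref{l:labels} gives the following.
\begin{enumerate}
\item[(L1)] If $N(\delta,\xi)\preceq\lab x$, then $x$ has level at most $\delta$.
\item[(L2)] If $x$ has level less than $\delta$, then $N(\delta,\xi)\preceq\lab x$
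  for all $\xi$.
\item[(L3)] If $\lab x\approx N(\delta,\xi)$, then $x$ has level $\delta$.
\end{enumerate}
By an \emph{inclusion} $U\subseteq U'$ we mean the inclusion of a subgraph with
the same labels. As before, we speak of old and new elements.

\begin{df}
  Let $\delta$ be an infinite cardinal. A \emph{$\delta$-cell} is an inclusion
  $U\subseteq U'$ with the following properties.
  \begin{enumerate}
  \item[(C1)] Every new edge has a new target.
  \item[(C2)] There is an injection $x\mapsto\xi(x)$ from the set of new vertices
    to $\delta$ such that $\lab x\approx N(\delta,\xi(x))$.
  \item[(C3)] At most $\delta$ old vertices are sources of new edges, and each of
    them has level at most $\delta$.
  \end{enumerate}
  A \emph{cell} is a $\delta$-cell for some $\delta$. In this section, $\Rc$ is the
  class of morphisms with the right lifting property with respect to all cells,
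  and $\Lc=\llp\Rc$.
\end{df}

\subsection{Existence of factorisations}
We begin by reducing the lifting problems against $\delta$-cells to a set of
standard ones.

\begin{df}
  A \emph{$\delta$-problem} for a morphism $X\to B$ is a pair $(S,b)$. Here $S$ is a
  set of at most $\delta$ vertices of $X$, each of level at most $\delta$, and $b$
  is a function from a subset $D\subseteq\delta$ to the vertices of $B$ such that
  $N(\delta,\xi)\preceq\lab{b(\xi)}$ for all $\xi\in D$.

  The labelled graph $X[S,b]$ over $B$ is obtained by adding to $X$:
  \begin{itemize}
  \item for each $\xi\in D$, a vertex $x_\xi$ over $b(\xi)$, with label
    $\lab{b(\xi)}\times N(\delta,\xi)$ mapped to $\lab{b(\xi)}$ by the projection;
  \item for each $\xi\in D$, each $y\in S\cup\{x_\eta:\eta\in D\}$ and each edge $e$
    of $B$ from the image of $y$ to $b(\xi)$, an edge $(y,e,x_\xi)$ from $y$ to
    $x_\xi$ over $e$.
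  \end{itemize}
  The problem is \emph{solvable} if $X\subseteq X[S,b]$ has a retraction over $B$.
\end{df}

The condition on $b$ gives $\lab{x_\xi}\approx N(\delta,\xi)$, so
$X\subseteq X[S,b]$ is a $\delta$-cell. If $X\subseteq X'$ is an inclusion over
$B$, then $(S,b)$ is also a $\delta$-problem for $X'\to B$, and
$X'[S,b]=X'+_XX[S,b]$. The problem is therefore solvable for $X'$ as soon as the
inclusion extends to a morphism $X[S,b]\to X'$ over $B$.

\begin{lemma}
  \label{l:problems}
  A morphism $X\to B$ lies in $\Rc$ if and only if, for every infinite cardinal
  $\delta$, all its $\delta$-problems are solvable.
\end{lemma}
\begin{proof}
  The condition is necessary because $X\subseteq X[S,b]$ is a cell. For the
  converse, take a $\delta$-cell $U\subseteq U'$ and a commutative square given by
  $u\colon U\to X$ and $v\colon U'\to B$. Let $S$ be the image under $u$ of the set
  of vertices in (C3), and put $b(\xi(x))=v(x)$ for each new vertex $x$. Since
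  $N(\delta,\xi(x))\preceq\lab x\preceq\lab{vx}$, this is a $\delta$-problem.

  We extend $u$ to a morphism $w\colon U'\to X[S,b]$ over $B$. A new vertex $x$ goes
  to $x_{\xi(x)}$. On its label, we pair the morphism $\lab x\to\lab{vx}$ given by
  $v$ with any morphism $\lab x\to N(\delta,\xi(x))$. A new edge $e$ from $y$ to $x$
  goes to $(wy,ve,wx)$, which exists because $x$ is new and $wy$ is either new or
  in $S$. Composing $w$ with a retraction $X[S,b]\to X$ over $B$ gives a diagonal.
\end{proof}

\begin{prop}
  \label{prop:cells}
  Every morphism $A\to B$ of labelled graphs factors as a transfinite composite of
  cells followed by a morphism in $\Rc$. In particular, $(\Lc,\Rc)$ is a \wfs.
\end{prop}
\begin{proof}
  Let $\nu$ be an infinite cardinal that bounds the number of vertices of $A$ and
  of $B$, and also all their levels other than $\infty$. Let $\mu>\nu$ be a strong
  limit cardinal. We first solve the problems below $\mu$ by attaching cells
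  freely, and then solve all the others with one further cell.

  The first part has one stage for each infinite cardinal $\delta<\mu$, taken in
  increasing order and starting from $A\to B$. Stage $\delta$ consists of
  $\delta^+$ rounds. In each round we list the $\delta$-problems of the morphism
  constructed so far, and attach their cells one after another. At all limits we
  take unions. Call the result $X'\to B$.

  By induction on $\delta$, there are at most $\theta=2^{\nu+\delta}$ vertices at
  the end of stage $\delta$. Indeed, there are at most $\delta$ earlier stages, so
  the bound holds when the stage begins. While it holds, there are at most
  $\theta^\delta=\theta$ problems in a round, and each adds at most $\delta$
  vertices. Finally, there are $\delta^+\leq\theta$ rounds. Since $\theta<\mu$, it
  follows that $X'$ has at most $\mu$ vertices.

  Every $\delta$-problem $(S,b)$ for $X'\to B$ with $\delta<\mu$ is solvable. To see
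  this, note that the vertices added after stage $\delta$ have level greater than
  $\delta$, by (L3), and so do not belong to $S$. As $\delta^+$ is regular, all of
  $S$ is present at the start of some round of stage $\delta$. The cell of $(S,b)$
  is attached in that round.

  For the second part, let $B^\circ$ be the set of vertices of $B$ of level other
  than $\infty$. By (L1), the function in any problem takes its values in
  $B^\circ$. If $B^\circ$ is empty, all problems are trivially solvable and we are
  done. Otherwise, choose $b\colon\mu\to B^\circ$ such that each fibre is unbounded
  in $\mu$. Let $S$ be the set of all vertices of $X'$ of level other than
  $\infty$. There are at most $\mu$ of them, and their levels are less than $\mu$.
  By (L2), the pair $(S,b)$ is a $\mu$-problem. Put $X=X'[S,b]$, with new vertices
  $x_\eta$ for $\eta<\mu$.

  It remains to show that every $\delta$-problem $(S',b')$ for $X\to B$ is
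  solvable. Suppose first that $\delta<\mu$. The vertices $x_\eta$ have level
  $\mu$, so $S'$ is contained in $X'$. The problem is solvable for $X'$, and hence
  for $X$.

  Suppose now that $\delta\geq\mu$. For each $\xi$ in the domain of $b'$, choose
  $\eta(\xi)<\mu$ with $b(\eta(\xi))=b'(\xi)$, and with $\eta(\xi)\geq\xi$ in the
  case $\delta=\mu$. By Lemma~\ref{l:labels} there are morphisms
  $n_\xi\colon N(\delta,\xi)\to N(\mu,\eta(\xi))$. Write $x'_\xi$ for the new
  vertices of $X[S',b']$. We define a retraction $w\colon X[S',b']\to X$ over $B$ by
  \[
    w(x'_\xi)=x_{\eta(\xi)},\qquad w(y,e,x'_\xi)=(wy,e,x_{\eta(\xi)}),
  \]
  with $1\times n_\xi$ as the morphism on the label of $x'_\xi$. The edge on the
  right exists in $X$ because $S'\subseteq S\cup\{x_\eta:\eta<\mu\}$. By
  Lemma~\ref{l:problems}, the morphism $X\to B$ lies in $\Rc$.
\end{proof}

\subsection{The obstruction to functoriality}
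Let $B$ be the labelled graph with two vertices, exactly one edge for each ordered
pair of vertices, equal or not, and the terminal object of $\mathcal M$ as both
labels. Let $\sigma$ be the involution of $B$ that exchanges the two vertices.

\begin{thm}
  \label{thm:not-functorial}
  If $p\colon X\to B$ is a cofibrant replacement, there is no automorphism $\tau$
  of $X$ with $p\cdot\tau=\sigma\cdot p$. Consequently, $(\Lc,\Rc)$ has no
  cofibrant replacement functor.
\end{thm}
\begin{proof}
  By Proposition~\ref{prop:cells}, the cofibrant object $X$ is a retract of an
  object $Y$ such that $0\to Y$ is a transfinite composite of cells. The section
  $i\colon X\to Y$ is injective on vertices, and $\lab x\approx\lab{ix}$ for each
  vertex $x$. By (C2) and (L3), no vertex of $X$ has level $\infty$.

  Choose an infinite cardinal $\delta$ that bounds both the number of vertices of
  $X$ and their levels. Let $S$ be the set of all vertices of $X$, and let $b$ be
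  any function from $\{0\}$ to the vertices of $B$. Then $(S,b)$ is a
  $\delta$-problem for $p$, and it is solvable by Lemma~\ref{l:problems}. The image
  of $x_0$ under a retraction is a vertex $z$ of $X$ that receives an edge from
  every vertex of $X$.

  Suppose that $\tau$ is an automorphism as in the statement. Then $\tau z$ also
  receives an edge from every vertex, so there are edges between $z$ and $\tau z$
  in both directions. By (C1), the source of an edge of $Y$ is added no later than
  its target. The vertices $iz$ and $i\tau z$ are therefore added by the same cell.
  Moreover,
  \[
    \lab{iz}\approx\lab z\cong\lab{\tau z}\approx\lab{i\tau z}.
  \]
  By (C2) and Lemma~\ref{l:labels}, distinct new vertices of a cell never have
  labels related by $\approx$. Thus $iz=i\tau z$, and so $z=\tau z$. This is
  impossible, because $\sigma$ fixes no vertex.

  If $(Q,\varepsilon)$ were a cofibrant replacement functor, then $p=\varepsilon_B$
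  and $\tau=Q\sigma$ would contradict what we have just proved.
\end{proof}

\begin{proof}[Proof of Theorem~B]
  Theorem~\ref{thm:functorial} shows that \eqref{B1} implies \eqref{B2}. A model
  structure has two associated \wfs s, so \eqref{B2} implies \eqref{B3}.
  Remark~\ref{rmk:model} and Lemma~\ref{l:comonad} show that \eqref{B3} implies
  \eqref{B4}. If \eqref{B1} fails, then so does \eqref{B4}, by
  Proposition~\ref{prop:cells} and Theorem~\ref{thm:not-functorial}.
\end{proof}

\section{Further work}
\label{sec:further}

We leave two questions open. The obstruction in Theorem~A lies entirely in the
comonad, and local presentability is not a self-dual notion. We do not know
whether some large cardinal hypothesis provides every \wfs\ on a locally
presentable category with a fibrant replacement \emph{monad}.

The second question concerns the left hand end of~\eqref{eq:chain}. A \wfs\ with
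unique diagonals is always algebraic~\cite{GT}. In a lax orthogonal factorisation
system the diagonals have a universal property with respect to
2-cells~\cite{CLF}. On an order-enriched category this can be required of a bare
\wfs: one asks that, for all $\ell\in\Lc$ and $r\in\Rc$, the monotone map that
sends a diagonal to its square $\ell\to r$ have a left adjoint section. Theorem~A
shows that functoriality alone does not produce a comonad. It would be
interesting to know whether this order-theoretic condition does.

\end{document}
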